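\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cEnd}{\mathcal{E}\!nd}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
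\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Deformations of the tangent bundle of Fano manifolds]{Deformations of the tangent bundle of\\ Fano manifolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rigidity of the tangent bundle does not characterize projective space among Fano manifolds of Picard number one. Counterexamples exist in every dimension at least five and with arbitrarily large index, so Peternell's question has a negative answer even in this class. The characterization does hold when there is a nonzero vector field. For irreducible Hermitian symmetric spaces we also describe the moduli of the tangent bundle birationally, as asked by Choe, Chung and Hwang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ with tangent bundle $T_X$. The group
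\[
\HH^1\bigl(X,\cEnd(T_X)\bigr)=\HH^1(X,T_X\otimes\Omega_X)
\]
measures how the holomorphic structure of $T_X$ can be perturbed while that of $X$ is left alone. Physicists first computed it on Calabi--Yau threefolds, and Huybrechts \cite{Huy} took up that case. Peternell \cite{Pe} then studied it on arbitrary manifolds. He asked whether its trace-free part vanishes only for $\PP^n$, for certain ball quotients, and for products of such quotients \cite[Question~1.6]{Pe}, and proposed this as a new characterization of projective space.

In this paper we answer the question for Fano manifolds of Picard number one, the usual testing ground for characterizations of $\PP^n$. The earlier results on Fano manifolds support a positive answer. Peternell proved it for Fano manifolds of dimension at most three and for hypersurfaces. Choe, Chung and Hwang \cite{CCH} determined the deformation space for hypersurfaces. Nonzero deformations were also found on Grassmannians \cite{GLS} and on moduli spaces of vector bundles on a curve \cite{Bi}. Counterexamples to the general question are known among manifolds with trivial canonical bundle: the hyperk\"ahler fourfolds of $\mathrm{K3}^{[2]}$-type, by Gavran \cite{Ga}, and a Calabi--Yau threefold of Wan \cite{Wan}.

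On a Fano manifold $\HH^1(X,\cO_X)=0$, so the whole group is trace-free. We call $T_X$ \emph{infinitesimally rigid} if $\HH^1(X,\cEnd(T_X))=0$. Our main result is the following.

\begin{theorem}\label{main}
Let $r\geq1$ and $n\geq 3r+2$ be integers. There is an $n$-dimensional Fano manifold $X\not\cong\PP^n$ of Picard number one, with $-K_X=rH$ for a very ample divisor $H$, such that
\[
\HH^1\bigl(X,\cEnd(T_X)\bigr)=0.
\]
In particular, such manifolds exist in every dimension $n\geq5$.
\end{theorem}

By Peternell's results there is no example with $n\leq3$. Dimension four is the only one that we do not decide.

The examples are linear sections of the variety $Z$ of three-dimensional subspaces of a vector space $V$ that are isotropic for $m\geq3$ general skew forms. For $m=3$ and $\dim V=7$ this is Mukai's model of the Fano threefold of genus twelve \cite{Mu}, whose tangent bundle is not rigid. We show that the tangent bundle is rigid as soon as $\dim Z\geq6$. The smallest example in Theorem~\ref{main} is a hyperplane section of the sixfold cut out by three skew forms in $\Gr(3,8)$.

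The reason for rigidity is as follows. The first-order deformations of the tangent bundle of $\Gr(3,V)$ are parametrized by $\mathfrak{sl}(V)$. Such a deformation induces one of $T_Z$ only if the corresponding endomorphism preserves the span of the skew forms, and for general forms no nonzero element of $\mathfrak{sl}(V)$ does. To prove that there are no other deformations we combine a Koszul resolution with Bott's theorem, as Borcea \cite{Bo} and Debarre--Manivel \cite{DM} did for Fano schemes. One inequality between weights handles all values of the parameters except the sixfold. There two further cohomology groups appear, and we show that they cancel.

Our second topic is the role of vector fields. For an ample line bundle $L$, cup product with $c_1(L)\in\HH^1(X,\Omega_X)$ defines a map
\[
\kappa\colon\HH^0(X,T_X)\longrightarrow\HH^1\bigl(X,\cEnd(T_X)\bigr),\qquad v\longmapsto v\otimes c_1(L).
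\]

\begin{theorem}\label{fields}
Let $X\not\cong\PP^n$ be a Fano manifold of Picard number one.
\begin{enumerate}
\item The map $\kappa$ is injective, and the Kuranishi space of $T_X$ has dimension at least $\dim\Aut(X)$. Thus $\PP^n$ is the only Fano manifold of Picard number one with a nonzero vector field and an infinitesimally rigid tangent bundle.
\item If $X$ is an irreducible Hermitian symmetric space of compact type, then $\kappa$ is bijective. The moduli space of stable bundles on $X$ is smooth at $[T_X]$, and its component through $[T_X]$ is birational to $\HH^0(X,T_X)$.
\end{enumerate}
\end{theorem}

Choe, Chung and Hwang \cite[Section~1]{CCH} expected the deformation space in (2) to have positive dimension, and asked for an explicit birational model of it. Their work covers quadrics. For Grassmannians, the deformations and their number were found by Guo, Lu and Sharpe \cite{GLS}.

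Section~2 collects the results that we quote. Section~3 treats the varieties $Z$. Section~4 passes to linear sections and proves Theorem~\ref{main}. Section~5, which is independent of Sections~3 and~4, proves Theorem~\ref{fields}.

\section{Preliminaries}

We work over $\CC$. Let $Y\subset M$ be the zero locus of a transverse section of a vector bundle $\cE$ on a projective manifold $M$. For a bundle $\cF$ on $M$, the Koszul resolution of $\cO_Y$ gives a spectral sequence
\begin{equation}\label{koszul}
E_1^{-j,p}=\HH^p\bigl(M,\Lambda^j\cE^*\otimes\cF\bigr)\ \Longrightarrow\ \HH^{p-j}(Y,\cF).
\end{equation}
We omit restriction signs when no confusion can arise.

Let $V$ have dimension $N=q+3$ with $q\geq2$, and put $G=\Gr(3,V)$. Let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle, so that $\Omega_G=\cU\otimes\cQ^*$ and $\cO_G(1)=\det\cU^*$. A representation of $\mathrm{GL}_3$ defines a bundle associated with $\cU$, and we speak of the weights of that bundle. Our convention is that $\cU^*$ has the standard weights $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The irreducible bundles of this kind are the $S_\alpha\cU^*$ with $\alpha_1\geq\alpha_2\geq\alpha_3$. We write $|\alpha|=\alpha_1+\alpha_2+\alpha_3$.

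We need two cases of Bott's theorem; see \cite{Bott} and \cite[Section~4.1]{We}.

\begin{theorem}[Bott]\label{bott}
Put $\gamma=\alpha+(2,1,0)$ and
\[
\Gamma_0=\{-1,-2,\dots,-q\},\qquad \Gamma_1=\{0,-2,\dots,-q\}.
\]
Let $e\in\{0,1\}$. If some $\gamma_i$ lies in $\Gamma_e$, then $S_\alpha\cU^*\otimes(\cQ^*)^{\otimes e}$ has no cohomology. Otherwise its cohomology is concentrated in degree
\[
p=\#\{(i,g)\mid g\in\Gamma_e,\ \gamma_i<g\}.
\]
Moreover, $\HH^0(G,S_\alpha\cU^*)=S_\alpha V^*$ if $\alpha_3\geq0$, and $\HH^1(G,S_\alpha\cU^*\otimes\cQ^*)=S_{(\alpha_1,\alpha_2,0)}V^*$ if $\alpha_2\geq0$ and $\alpha_3=-1$.
\end{theorem}

The generality of the skew forms enters through a criterion from invariant theory.

\begin{theorem}[Andreev--Vinberg--\`Elashvili \cite{AVE}]\label{ave}
Let $R$ be a representation of a connected semisimple group. Suppose that on every simple ideal of the Lie algebra the trace form of $R$ is $l$ times the Killing form, for some $l>1$ depending on the ideal. Then a general vector of $R$ has finite stabilizer.
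\end{theorem}

\begin{corollary}\label{stabilizer}
Let $\dim W=m\geq3$ and $N\geq m+5$, and put $R=W^*\otimes\Lambda^2V^*$. For general $\omega\in R$, the infinitesimal action
\[
\End(V)\oplus\End(W)\longrightarrow R,\qquad (A,B)\longmapsto(A,B)\cdot\omega,
\]
has rank $N^2+m^2-1$.
\end{corollary}

\begin{proof}
For $S=\mathrm{SL}(V)\times\mathrm{SL}(W)$, the two constants $l$ are $m(N-2)/(2N)$ and $N(N-1)/(4m)$. Both exceed one, so $\omega$ has finite stabilizer in $S$.

We have $\dim R>\dim S$, and $S$ has no nontrivial characters. Hence there is a nonconstant homogeneous $S$-invariant polynomial $f$ on $R$, and we may assume that $f(\omega)\neq0$. If an element of the Lie algebra of $S$ sends $\omega$ to $\lambda\omega$, then $\lambda(\deg f)f(\omega)=0$, so $\lambda=0$. The scalar endomorphisms contribute the line $\CC\omega$ to the image. The rank is therefore $\dim S+1$.
\end{proof}

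\section{Isotropic subspaces for a system of skew forms}

Fix integers $m\geq3$ and $k\geq2$, and put
\[
q=k+m\geq5,\qquad N=q+3.
\]
Let $\dim W=m$ and let $\cE=W^*\otimes\Lambda^2\cU^*$, a globally generated bundle of rank $3m$ on $G$. A general $\omega\in W^*\otimes\Lambda^2V^*$ defines a transverse section $s$ of $\cE$. Its zero locus $Z$ consists of the subspaces on which all $m$ forms vanish. We will see in Proposition~\ref{basic} that $Z$ is nonempty and connected. It is smooth, and since $\det\cE=\cO_G(2m)$,
\begin{equation}\label{canonical}
\dim Z=3k,\qquad K_Z=\cO_Z(m-k-3).
\end{equation}

\subsection{Cohomology on the Grassmannian}

For a weight $\nu$ put
\[
\ell(\nu)=\nu_1+\nu_2-\nu_3.
\]
The weights of $\cE^*$ are $(0,-1,-1)$, $(-1,0,-1)$ and $(-1,-1,0)$, each with multiplicity $m$. On them $\ell$ takes the values $0$, $0$ and $-2$. The bundle $\cO_G(-1)$ has weight $(-1,-1,-1)$, on which $\ell=-1$.

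\begin{lemma}\label{weights}
Let $\cR$ be a bundle associated with $\cU$ whose weights $\nu$ all satisfy $\nu_1\leq1$ and $\ell(\nu)\leq3$. Let $S_\alpha\cU^*$ be a summand of $\Lambda^j\cE^*\otimes\cR(-t)$, and suppose that
\begin{equation}\label{range}
0\leq t\leq3k-4,\qquad p\leq j+t+3.
\end{equation}
\begin{enumerate}
\item If $\HH^p(G,S_\alpha\cU^*)\neq0$, then $p=0$ and $\alpha_3\geq0$.
\item If $\HH^p(G,S_\alpha\cU^*\otimes\cQ^*)\neq0$, then one of the following holds:
\begin{itemize}
\item[(a)] $p=0$ and $\alpha_3\geq1$;
\item[(b)] $p=1$, $\alpha_2\geq0$ and $\alpha_3=-1$;
\item[(c)] $q=5$, $t=0$, $p=6$, $\alpha=(-1,-2,-6)$, and $\cR$ has a weight with $\ell=3$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Theorem~\ref{bott}, with $e=0$ in (1) and $e=1$ in (2). Let $\sigma$ be the number of entries $\gamma_i\leq-q-1$. The other entries are nonnegative if $e=0$, and are positive or equal to $-1$ if $e=1$. We have $p=\sigma q+1$ if some entry equals $-1$, and $p=\sigma q$ otherwise.

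If $\sigma=0$, we obtain (1), (a) or (b).

Suppose that $\sigma=1$. Then $\gamma_1\geq1$, $\gamma_2\geq-e$ and $\gamma_3\leq-q-1$, so
\[
\ell(\alpha)=\gamma_1+\gamma_2-\gamma_3-3\geq q-1-e.
\]
On the other hand, $\alpha$ is a weight of $\Lambda^j\cE^*\otimes\cR(-t)$, so $\ell(\alpha)\leq3-t$. As $q\geq5$, we must have $e=1$, $q=5$, $t=0$ and equality throughout. Thus $\gamma=(1,-1,-6)$, which is case (c).

Suppose that $\sigma=2$. Either $p=2q$ and $\alpha_1\geq-2$, or $p=2q+1$ and $\alpha_1=-3$. In both cases $p+\alpha_1\geq2q-2$. Only $m$ weights of $\cE^*$ have first coordinate zero, so $\alpha_1\leq1-(j-m)-t$. Hence
\[
p-j-t\geq p+\alpha_1-m-1\geq 2k+m-3\geq4,
\]
contrary to \eqref{range}.

Finally, if $\sigma=3$, then $p=3q$. Since $j\leq3m$, we get $p-j-t\geq3k-t\geq4$, again contrary to \eqref{range}.
\end{proof}

\begin{proposition}\label{basic}
The variety $Z$ is nonempty and connected, and
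\[
\HH^1(Z,\cO_Z)=0,\qquad b_2(Z)=\hh^1(Z,\Omega_Z)=1,\qquad \HH^0(Z,\Omega_Z(1))=0.
\]
\end{proposition}

\begin{proof}
We combine \eqref{koszul} with Lemma~\ref{weights} for $t=0$. Each factor $\cE^*$ lowers $|\alpha|$ by two, and case (c) does not occur for the bundles $\cR$ used here.

For $\cR=\cO_G$, $\cU^*$ or $\cE^*$, the condition $\alpha_3\geq0$ forces $j=0$. Therefore
\[
\HH^0(Z,\cO_Z)=\CC,\qquad \HH^1(Z,\cO_Z)=\HH^2(Z,\cO_Z)=0,
\]
\[
\HH^0(Z,\cU^*)=V^*,\qquad \HH^1(Z,\cU^*)=0,\qquad \HH^2(Z,\cE^*)=0.
\]
For $\cR=\cU$ we have $|\alpha|=-1-2j$, so only $j=0$, $p=1$ contributes in (2). Hence $\hh^1(Z,\Omega_G)\leq1$. The conormal sequence
\begin{equation}\label{conormal}
0\to\cE^*|_Z\to\Omega_G|_Z\to\Omega_Z\to0
\end{equation}
gives $\hh^1(Z,\Omega_Z)\leq1$. As $Z$ is projective and $\HH^2(Z,\cO_Z)=0$, we get $b_2(Z)=\hh^1(Z,\Omega_Z)=1$.

For $\cR=\cU(1)\cong\Lambda^2\cU^*$ we have $|\alpha|=2-2j$. The only contribution to (2) with $p=j$ has $j=1$ and $\alpha=(1,0,-1)$. This summand has multiplicity $m$, so $\hh^0(Z,\Omega_G(1))\leq mN$. But $\cE^*(1)\cong W\otimes\cU^*$ has $\hh^0=mN$ and $\hh^1=0$ on $Z$. Twisting \eqref{conormal} by $\cO_Z(1)$ proves the last assertion.
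\end{proof}

Now set
\[
\cP^{-1}=\cEnd(\cU),\qquad \cP^0=V\otimes\cU^*,\qquad \cP^1=\cE,
\]
and for $a\in\{-1,0,1\}$ consider the groups
\[
\HH^p(a,j,\cF(-t)):=\HH^p\bigl(G,\Lambda^j\cE^*\otimes\cP^a\otimes\cF(-t)\bigr).
\]

\begin{corollary}\label{table}
In the range \eqref{range} the following hold.
\begin{enumerate}
\item If $t\geq1$ and $\cF$ is $\cO_G$, $\cE^*$ or $\Omega_G$, then $\HH^p(a,j,\cF(-t))=0$.
\item The only nonzero group $\HH^p(a,j,\cE^*)$ is $\HH^0(1,0,\cE^*)$, of dimension $m^2$.
\item The nonzero groups $\HH^p(a,j,\Omega_G)$ are the following four with $p=1$,
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
(a,j)&(-1,0)&(0,0)&(1,1)&(1,0)\\ \hline
\text{dimension}&2&N^2&2m^2&m\binom N2
\end{array}
\]
and, when $q=5$, possibly $\HH^6(-1,4,\Omega_G)$ and $\HH^6(1,5,\Omega_G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The weights of $\cP^a$ satisfy $\nu_1\leq1$, $\ell(\nu)\leq2$ and $|\nu|=a+1$. Lemma~\ref{weights} thus applies to $\cR=\cP^a$, $\cP^a\otimes\cE^*$ and $\cP^a\otimes\cU$. In the three cases $|\alpha|$ equals
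\[
a+1-2j-3t,\qquad a-1-2j-3t,\qquad a-2j-3t.
\]
In the first two cases we need $|\alpha|\geq0$. This forces $t=0$. In the second case it also forces $a=1$, $j=0$ and $\alpha=0$, and the trivial summand of $\cE\otimes\cE^*$ has multiplicity $m^2$.

In the third case, (a) would require $|\alpha|\geq3$, which is impossible. Case (c) gives $a-2j=-9$, so $(a,j)$ is $(-1,4)$ or $(1,5)$. Case (b) requires $|\alpha|\geq-1$, which gives $t=0$ and the four listed pairs. The corresponding weights $\alpha$ are, in order,
\[
(0,0,-1),\qquad(1,0,-1),\qquad(0,0,-1),\qquad(1,1,-1).
\]
Their multiplicities are $2$, $N$, $2m^2$ and $m$, because $\cU$ occurs twice in $\cEnd(\cU)\otimes\cU$ and $\cEnd(\Lambda^2\cU^*)\cong\cEnd(\cU)$. Theorem~\ref{bott} gives the dimensions.
\end{proof}

\begin{corollary}\label{simple}
The bundles $T_G|_Z$ and $T_Z$ are simple, and $\Hom(T_G|_Z,T_Z)=0$.
\end{corollary}

\begin{proof}
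We use the tautological sequence $0\to\cP^{-1}\to\cP^0\to T_G\to0$. For $j\geq1$, Corollary~\ref{table}(3) gives
\[
\HH^j(0,j,\Omega_G)=\HH^{j+1}(-1,j,\Omega_G)=0.
\]
Hence $\HH^j(G,\Lambda^j\cE^*\otimes\cEnd(T_G))=0$ for $j\geq1$. The irreducible homogeneous bundle $T_G$ is simple, so \eqref{koszul} shows that $T_G|_Z$ is simple. In particular, it has no nonzero map to its proper subbundle $T_Z$.

By Corollary~\ref{table}(2), $\HH^1(Z,\cP^0\otimes\cE^*)=\HH^2(Z,\cP^{-1}\otimes\cE^*)=0$. Thus $\Ext^1_Z(\cE,T_G)=0$. By the normal sequence, every map $T_Z\to T_G|_Z$ extends to an endomorphism of $T_G|_Z$. Therefore $T_Z$ is simple.
\end{proof}

\subsection{A resolution of the tangent bundle}

Define $d\colon\cP^{-1}\to\cP^0$ by composition with the inclusion $\cU\subset V\otimes\cO_G$, and $d\colon\cP^0\to\cP^1$ by
\[
(d\psi)(u,u')=\omega(\psi u,u')+\omega(u,\psi u').
\]
An endomorphism $\varphi$ of $\cU$ acts on a local section $\eta$ of $\cE$ by
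\[
(\varphi*\eta)(u,u')=\eta(\varphi u,u')+\eta(u,\varphi u').
\]
With this notation $d^2\varphi=\varphi*s$. On $Z$, the second map $d$ induces the derivative $T_G|_Z\to\cE|_Z$ of $s$. So $\cP^\bullet|_Z$ is a complex whose only cohomology sheaf is $T_Z$, in degree zero.

We lift this complex to $G$ by the standard device of adding a homotopy to the Koszul differential. Put
\[
\cK^b=\bigoplus_{a-j=b}\Lambda^j\cE^*\otimes\cP^a,
\]
and let $\partial$ be contraction with $s$. For dual local frames $(\eta_i)$ of $\cE$ and $(\xi_i)$ of $\cE^*$, define
\[
h\colon\Lambda^j\cE^*\otimes\cP^{-1}\to\Lambda^{j+1}\cE^*\otimes\cP^1,\qquad h(\zeta\otimes\varphi)=\sum_i(\xi_i\wedge\zeta)\otimes(\varphi*\eta_i).
\]
This does not depend on the frames. Extend $h$ by zero to the summands with $a\geq0$, put $d=0$ on $\cP^1$, and set
\[
D=\partial+(-1)^jd-h\qquad\text{on }\Lambda^j\cE^*\otimes\cP^a.
\]

\begin{lemma}\label{resolution}
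The pair $(\cK^\bullet,D)$ is a complex quasi-isomorphic to $T_Z$. Consequently, for every bundle $\cF$ on $G$ there is a spectral sequence
\begin{equation}\label{ss}
E_1^{b,p}=\HH^p(G,\cK^b\otimes\cF)\ \Longrightarrow\ \HH^{b+p}(Z,T_Z\otimes\cF).
\end{equation}
\end{lemma}

\begin{proof}
The maps $\partial$ and $(-1)^jd$ anticommute, and $\partial^2=dh=hd=h^2=0$. Moreover,
\[
(\partial h+h\partial)(\zeta\otimes\varphi)=\sum_i\xi_i(s)\,\zeta\otimes(\varphi*\eta_i)=\zeta\otimes(\varphi*s)=d^2(\zeta\otimes\varphi).
\]
Hence $D^2=0$. Projection to the summands with $j=0$, followed by restriction to $Z$, is a map of complexes $\cK^\bullet\to\cP^\bullet|_Z$. Filter both sides by $a$. On the graded pieces this map is the Koszul resolution of $\cP^a|_Z$, so it is a quasi-isomorphism.
\end{proof}

Since $a\geq-1$, every term of \eqref{ss} for $\cF(-t)$ of total degree at most $t+2$ satisfies $p\leq j+t+3$. Corollary~\ref{table} therefore describes all these terms when $0\leq t\leq3k-4$.

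\subsection{The sixfold in \texorpdfstring{$\Gr(3,8)$}{Gr(3,8)}}

The equality $q=5$ means that $m=3$ and $k=2$. The next lemma disposes of the extra groups in this case.

\begin{lemma}\label{sixfold}
If $q=5$, the map $\HH^6(-1,4,\Omega_G)\to\HH^6(1,5,\Omega_G)$ induced by $h$ is injective.
\end{lemma}

\begin{proof}
The map
\[
h\otimes1\colon\Lambda^4\cE^*\otimes\cEnd(\cU)\otimes\cU\longrightarrow\Lambda^5\cE^*\otimes\cE\otimes\cU
\]
comes from a map of $\mathrm{GL}_3$-modules. By Lemma~\ref{weights}, both cohomology groups come from the isotypic components of type $\alpha=(-1,-2,-6)$. It suffices to show that $h\otimes1$ kills no nonzero highest weight vector of weight $\alpha$.

Choose a basis $u_1,u_2,u_3$ of a fiber of $\cU$, with dual basis $u^1,u^2,u^3$, and a basis $w_1,w_2,w_3$ of $W$. The fiber of $\cE^*$ has the basis
\[
x_i=w_i\otimes(u_2\wedge u_3),\qquad y_i=w_i\otimes(u_3\wedge u_1),\qquad z_i=w_i\otimes(u_1\wedge u_2).
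\]
Put $\varphi_1=u^1\otimes u_3$ and $\varphi_2=u^2\otimes u_3$. The maximal values of $\ell$ on the three factors of the source are $0$, $2$ and $1$, and $\ell(\alpha)=3$. A vector of weight $\alpha$ therefore has the form
\[
v=(f\otimes\varphi_1+g\otimes\varphi_2)\otimes u_3,
\]
where $f$ and $g$ belong to the exterior algebra on the $x_i$ and $y_i$, and $f$ has bidegree $(2,2)$.

The root vectors for $\pm(\varepsilon_1-\varepsilon_2)$ act on this exterior algebra as
\[
e_+=\sum_ix_i\frac{\partial}{\partial y_i},\qquad e_-=\sum_iy_i\frac{\partial}{\partial x_i}.
\]
Also $e_+\varphi_2=\varphi_1$, $e_+\varphi_1=0$ and $e_+u_3=0$. If $v$ is a highest weight vector, then $g=-e_+f$.

By transposition, $h(\zeta\otimes\varphi)=\sum_i(\varphi\xi_i\wedge\zeta)\otimes\eta_i$, where $\varphi$ acts on $\Lambda^2\cU$ as a derivation. Both $\varphi_1$ and $\varphi_2$ kill the $x_i$ and the $y_i$, while $\varphi_1z_i=-x_i$ and $\varphi_2z_i=-y_i$. So $(h\otimes1)v=0$ means that
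\[
x_i\wedge f+y_i\wedge g=0\qquad(i=1,2,3).
\]
Apply $\partial/\partial x_i$ to the $i$-th equation and add. Since $f$ has degree two in the three variables $x_i$, we get
\[
0=(3-2)f-e_-g=f+e_-e_+f.
\]
The operator $e_-e_+$ has nonnegative eigenvalues on every finite-dimensional $\mathfrak{sl}_2$-module. Hence $f=0$, and then $v=0$.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{rigidZ}
For general $\omega$ one has
\begin{align*}
\HH^{t+1}\bigl(Z,\cEnd(T_Z)(-t)\bigr)&=0\qquad\text{for }0\leq t\leq3k-4,\\
\HH^{t+1}\bigl(Z,T_Z(-t)\bigr)&=0\qquad\text{for }1\leq t\leq3k-4.
\end{align*}
In particular, $\HH^1(Z,\cEnd(T_Z))=0$.
\end{theorem}

\begin{proof}
First let $t\geq1$. By \eqref{ss} and Corollary~\ref{table}(1), $\HH^i(Z,T_Z\otimes\cF(-t))=0$ for $i\leq t+2$ and $\cF=\cO_G,\cE^*,\Omega_G$. The case $\cF=\cO_G$ is the second assertion. The other two cases give the first assertion, after tensoring \eqref{conormal} with $T_Z(-t)$.

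Now let $t=0$. Corollary~\ref{table}(2) and \eqref{ss} give
\[
\hh^1(Z,T_Z\otimes\cE^*)=m^2,\qquad \HH^2(Z,T_Z\otimes\cE^*)=0.
\]
By Corollary~\ref{simple}, $\HH^0(Z,T_Z\otimes\Omega_G)=0$ and $\HH^0(Z,\cEnd(T_Z))=\CC$. So \eqref{conormal} tensored with $T_Z$ yields an exact sequence
\[
0\to\CC\to\CC^{m^2}\to\HH^1(Z,T_Z\otimes\Omega_G)\to\HH^1\bigl(Z,\cEnd(T_Z)\bigr)\to0.
\]
It remains to prove that
\begin{equation}\label{goal}
\hh^1(Z,T_Z\otimes\Omega_G)\leq m^2-1.
\end{equation}

Consider \eqref{ss} with $\cF=\Omega_G$. By Corollary~\ref{table}(3), the only terms of total degree one are $E_1^{0,1}$ and, when $q=5$, $E_1^{-5,6}$. On the latter $d_1$ is induced by $-h$, so it is injective by Lemma~\ref{sixfold}. Thus it suffices to bound $\dim E_2^{0,1}$. This is the middle cohomology of
\[
E_1^{-1,1}\longrightarrow E_1^{0,1}\longrightarrow E_1^{1,1},\qquad \dim E_1^{-1,1}=2,\quad\dim E_1^{0,1}=N^2+2m^2.
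\]
There are no terms of negative total degree, and $E_1^{1,0}=0$. Hence the kernel of the first map survives to $\HH^0(Z,T_Z\otimes\Omega_G)=0$, and the first map has rank two.

To estimate the rank of the second map, we use cup product with $c_1(\cO_G(1))$. It gives a commutative diagram
\[
\begin{array}{ccc}
\HH^0(G,\cK^0)&\xrightarrow{\ D\ }&\HH^0(G,\cE)\\
\big\downarrow&&\big\downarrow\\
E_1^{0,1}&\xrightarrow{\ d_1\ }&E_1^{1,1}.
\end{array}
\]
Here $\cK^0=\cP^0\oplus(\cE^*\otimes\cE)$, so $\HH^0(G,\cK^0)=\End(V)\oplus\End(W)$. Up to signs, the top map is the infinitesimal action on $\omega$. By Corollary~\ref{stabilizer} it has rank $N^2+m^2-1$.

The right vertical map is injective. Indeed, given $0\neq\eta\in\Lambda^2V^*$, choose a plane $\Pi\subset V$ with $\eta|_\Pi\neq0$, and a line $C\subset G$ all of whose members contain $\Pi$. The restriction $\Lambda^2\cU^*|_C\to\Lambda^2\Pi^*\otimes\cO_C$ sends $\eta$ to a nonzero constant. So $\eta\otimes c_1(\cO_G(1))$ maps to a nonzero class in $\Lambda^2\Pi^*\otimes\HH^1(C,\Omega_C)$.

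It follows that the bottom map has rank at least $N^2+m^2-1$. Therefore
\[
\dim E_2^{0,1}\leq(N^2+2m^2)-(N^2+m^2-1)-2=m^2-1,
\]
which proves \eqref{goal}.
\end{proof}

\section{Linear sections}

The varieties $Z$ have dimension divisible by three. We reach the other dimensions by cutting with hyperplanes in the Pl\"ucker embedding.

\begin{theorem}\label{sections}
Let $m\geq3$, $k\geq2$ and $0\leq c\leq3k-5$. Let $X$ be the intersection of a general $Z$ with $c$ general hyperplanes. Then $X$ is a connected manifold of dimension $3k-c$ and Picard number one, with $K_X=\cO_X(m+c-k-3)$, and
\[
\HH^0(X,\Omega_X(1))=0,\qquad \HH^1\bigl(X,\cEnd(T_X)\bigr)=0.
\]
\end{theorem}

\begin{proof}
The canonical bundle is given by \eqref{canonical} and adjunction. Proposition~\ref{basic} and the Lefschetz theorem show that $X$ is connected, $b_2(X)=1$ and $\HH^1(X,\cO_X)=0$. For a bundle $\cF$ on $Z$, \eqref{koszul} gives
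\begin{equation}\label{bound}
\hh^i(X,\cF)\leq\sum_{t=0}^c\binom ct\hh^{i+t}\bigl(Z,\cF(-t)\bigr).
\end{equation}

Take $\cF=\Omega_Z(1)$ and $i=0$. By Proposition~\ref{basic}, the terms with $t=0$ and $t=1$ are $0$ and $c$. The terms with $t\geq2$ vanish by the Kodaira--Akizuki--Nakano theorem, because $t+1<3k$. Thus $\hh^0(X,\Omega_Z(1))\leq c$. The twisted conormal sequence
\[
0\to\cO_X^{\oplus c}\to\Omega_Z(1)|_X\to\Omega_X(1)\to0
\]
now gives $\HH^0(X,\Omega_X(1))=0$.

Since $c+1\leq3k-4$, Theorem~\ref{rigidZ} and \eqref{bound} give
\[
\HH^1\bigl(X,\cEnd(T_Z)\bigr)=0,\qquad\HH^2\bigl(X,T_Z(-1)\bigr)=0.
\]
Consider the exact sequences
\begin{gather*}
0\to T_Z(-1)^{\oplus c}|_X\to\cEnd(T_Z)|_X\to T_Z\otimes\Omega_X\to0,\\
0\to\cEnd(T_X)\to T_Z\otimes\Omega_X\to\Omega_X(1)^{\oplus c}\to0.
\end{gather*}
The first shows that $\HH^1(X,T_Z\otimes\Omega_X)=0$. By the second, $\HH^1(X,\cEnd(T_X))$ is then a quotient of $\HH^0(X,\Omega_X(1))^{\oplus c}=0$.
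\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $n=3k-c$ with $c\in\{0,1,2\}$. Since $n\geq5$, we have $k\geq2$ and $c\leq3k-5$. Moreover,
\[
3(k-c)=n-2c\geq3r-2,
\]
so $k-c\geq r$. Hence $m:=k+3-c-r\geq3$. Theorem~\ref{sections} gives an $n$-dimensional manifold $X$ of Picard number one with $-K_X=\cO_X(r)$ and infinitesimally rigid tangent bundle.

Suppose that $X\cong\PP^n$. Then $\cO_X(1)$ corresponds to $\cO_{\PP^n}(a)$ with $ar=n+1$, so $a\geq2$. But $\HH^0(\PP^n,\Omega_{\PP^n}(a))\neq0$ for $a\geq2$, whereas $\HH^0(X,\Omega_X(1))=0$.
\end{proof}

\begin{remark}
Theorem~\ref{sections} puts no upper bound on $m$. In every dimension $n\geq5$ it therefore also gives manifolds of Picard number one with rigid tangent bundle whose canonical bundle is trivial, and others whose canonical bundle is ample.
\end{remark}

\section{Manifolds with vector fields}

Let $X$ be a Fano manifold of Picard number one and let $L$ be ample. Let
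\begin{equation}\label{atiyah}
0\to\cO_X\to\cD\to T_X\to0
\end{equation}
be the extension with class $c_1(L)$, and denote by $1$ the distinguished section of $\cD$. Up to sign, $\kappa$ is the connecting map $\Hom(\cO_X,T_X)\to\Ext^1(T_X,T_X)$ of \eqref{atiyah}.

Since $\HH^1(X,\cO_X)=0$, we may choose a linear lifting $v\mapsto\hat v$ of $\HH^0(X,T_X)$ to $\HH^0(X,\cD)$. The vector fields $v$ for which $1+\hat v$ has no zero form a Zariski open neighborhood $B$ of $0$. The quotients
\begin{equation}\label{family}
T_v=\cD\big/\cO_X\cdot(1+\hat v),\qquad v\in B,
\end{equation}
form an algebraic family of vector bundles with $T_0=T_X$. The first-order variation of the quotient in the direction $v$ is $v\in\Hom(\cO_X,T_X)$. Hence the Kodaira--Spencer map of the family at $0$ is $\pm\kappa$.

\subsection{Minimal rational curves}

Fix a minimal dominating family of rational curves on $X$. For a general point $x$, let $\mathcal C_x\subset\PP(T_xX)$ be the variety of tangent directions at $x$ of the members through $x$. We use the following facts.
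\begin{enumerate}
\item[(i)] A general point of any component of $\mathcal C_x$ is the tangent direction of a member $f\colon\PP^1\to X$ with
\[
f^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus p}\oplus\cO^{\oplus(n-1-p)}.
\]
The projective tangent space of $\mathcal C_x$ at that point is the projectivized fiber at $x$ of $\cO(2)\oplus\cO(1)^{\oplus p}$ \cite[Section~1]{Hw01}.
\item[(ii)] The normalization of $\mathcal C_x$ is smooth \cite{Ke,HM}.
\item[(iii)] An irreducible projective variety whose general tangent spaces contain a fixed point is a cone with that point in its vertex. A cone with smooth normalization is a linear space \cite[Section~4]{Ar}.
\item[(iv)] If the components of $\mathcal C_x$ are linear spaces, they are pairwise disjoint \cite[Proposition~2.2]{Hw07}.
\item[(v)] If $\mathcal C_x$ is a linear space of dimension $p$ for general $x$, then a dense open subset of $X$ is a $\PP^{p+1}$-bundle over some variety \cite[Section~3]{Ar}.
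\end{enumerate}
Araujo, Druel and Kov\'acs \cite[Section~2]{ADK} combined these facts to study subsheaves of $T_X$ that are ample on minimal rational curves. The second paragraph of the next proof follows their argument.

\begin{proof}[Proof of Theorem~\ref{fields}(1)]
Suppose that $v\neq0$ and $\kappa(v)=0$. Take a general point $x$, so that $v(x)\neq0$, and a curve $f$ as in (i). Let $\bar v\in\CC^{n-1-p}$ be the image of $f^*v$ in the trivial quotient of $f^*T_X$. Pull back $\kappa(v)$ and apply the maps $f^*T_X\to\cO^{\oplus(n-1-p)}$ and $f^*\Omega_X\to\Omega_{\PP^1}$. This gives
\[
\bar v\otimes c_1(f^*L)=0\quad\text{in}\quad\CC^{n-1-p}\otimes\HH^1(\PP^1,\Omega_{\PP^1}).
\]
Since $\deg f^*L>0$, we have $\bar v=0$. By (i), the point $[v(x)]$ lies on the general tangent spaces of every component of $\mathcal C_x$.

By (ii) and (iii), each component is a linear space through $[v(x)]$. By (iv) there is only one component, and (v) gives a $\PP^{p+1}$-bundle structure on a dense open subset of $X$. Suppose that its base has positive dimension. The closure of the preimage of a prime divisor is then a nonzero effective divisor on $X$ that misses a general fiber. This is impossible in Picard number one. So the base is a point and $X\cong\PP^n$, a contradiction.

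Thus $\kappa$ is injective. The family \eqref{family} therefore immerses the germ $(B,0)$ into the Kuranishi space of $T_X$, and $\dim B=\dim\Aut(X)$. The converse in the last assertion is the well-known rigidity of $T_{\PP^n}$.
\end{proof}

\subsection{Hermitian symmetric spaces}

\begin{proof}[Proof of Theorem~\ref{fields}(2)]
Write $X=S/P$, where $S$ is simple with Lie algebra $\mathfrak s$ and $P$ is a maximal parabolic subgroup with abelian unipotent radical. The simple root $\alpha$ that defines $P$ is long. The bundle $T_X$ is irreducible, and its highest weight is the highest root $\theta$. The weights of $\Omega_X$ are $-\beta$, where $\beta$ runs over the positive roots involving $\alpha$, and each has multiplicity one. Hence $\cEnd(T_X)$ is a direct sum of irreducible bundles with distinct highest weights of the form $\mu=\theta-\beta$.

By Bott's theorem \cite{Bott}, such a summand has nonzero $\HH^1$ only if $s_\alpha(\mu+\rho)-\rho$ is dominant, where $\rho$ is half the sum of the positive roots. In that case $\HH^1$ is the irreducible module with this highest weight. Dominance requires $\langle\mu,\alpha^\vee\rangle\leq-2$. Now $\langle\theta,\alpha^\vee\rangle\geq0$, and $\langle\beta,\alpha^\vee\rangle\leq1$ for $\beta\neq\alpha$ because $\alpha$ is long. So $\beta=\alpha$ and $\langle\mu,\alpha^\vee\rangle=-2$, and then $s_\alpha(\mu+\rho)-\rho=\theta$. Consequently,
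\[
\hh^1\bigl(X,\cEnd(T_X)\bigr)\leq\dim\mathfrak s\leq\hh^0(X,T_X).
\]
Together with part (1), this shows that $\kappa$ is bijective.

The bundle $T_X$ is stable, being irreducible and homogeneous \cite{Ra,Um}. By semicontinuity we may shrink $B$ so that every $T_v$ is stable and $\dim\Ext^1(T_v,\cO_X)\leq1$. The induced morphism from $B$ to the moduli space of stable bundles has bijective differential at $0$. So the moduli space is smooth at $[T_X]$, and $B$ dominates the component through this point. It remains to prove that the morphism is injective.

We have $\Hom(\cD,\cO_X)=0$, since $\HH^0(X,\Omega_X)=0$ and \eqref{atiyah} does not split. Since $\kappa$ is injective, $\Hom(\cD,T_X)=\Hom(T_X,T_X)=\CC$. Hence $\cD$ is simple. It follows that the extension
\[
0\to\cO_X\xrightarrow{\ 1+\hat v\ }\cD\to T_v\to0
\]
does not split, so its class spans $\Ext^1(T_v,\cO_X)$. An isomorphism $T_v\cong T_w$ therefore lifts to an automorphism of $\cD$ that carries $1+\hat v$ to a multiple of $1+\hat w$. This automorphism is a scalar, so $1+\hat v=\lambda(1+\hat w)$ for some $\lambda\in\CC$. Projecting to $T_X$ gives $v=\lambda w$. Then $\hat v=\lambda\hat w$, so $\lambda=1$ and $v=w$.
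\end{proof}

Theorem~\ref{main} and Peternell's results in dimension at most three leave one case.

\begin{problem}
Is there a Fano fourfold of Picard number one, other than $\PP^4$, whose tangent bundle is infinitesimally rigid?
\end{problem}

\begin{remark}
By Theorem~\ref{fields}, such a fourfold has a finite automorphism group. Our construction cannot produce it: a four-dimensional linear section of $Z$ has $K=\cO(m+2k-7)$, which is nef for $m\geq3$ and $k\geq2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, \`E.~B. Vinberg and A.~G. \`Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem{Ar} C. Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006), 937--951.

\bibitem{ADK} C. Araujo, S. Druel and S.~J. Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008), 233--253.

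\bibitem{Bi} I. Biswas, \emph{Infinitesimal deformations of the tangent bundle of a moduli space of vector bundles over a curve}, Osaka J. Math. \textbf{43} (2006), 263--274.

\bibitem{Bo} C. Borcea, \emph{Deforming varieties of $k$-planes of projective complete intersections}, Pacific J. Math. \textbf{143} (1990), 25--36.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{CCH} I. Choe, K. Chung and J.-M. Hwang, \emph{Deformations of the tangent bundle of a projective hypersurface}, arXiv:2506.20085.

\bibitem{DM} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem{Ga} V. Gavran, paper on the rigidity of the tangent bundle for manifolds of $\mathrm{K3}^{[2]}$-type (2021), as cited in \cite[Section~1.3]{Wan}.

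\bibitem{GLS} J. Guo, Z. Lu and E. Sharpe, \emph{Quantum sheaf cohomology on Grassmannians}, Comm. Math. Phys. \textbf{352} (2017), 135--184; \emph{Classical sheaf cohomology rings on Grassmannians}, J. Algebra \textbf{486} (2017), 246--287.

\bibitem{Huy} D. Huybrechts, \emph{The tangent bundle of a Calabi--Yau manifold: deformations and restriction to rational curves}, Comm. Math. Phys. \textbf{171} (1995), 139--158.

\bibitem{Hw01} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes \textbf{6} (2001), 335--393.

\bibitem{Hw07} J.-M. Hwang, \emph{Deformation of holomorphic maps onto Fano manifolds of second and fourth Betti numbers $1$}, Ann. Inst. Fourier \textbf{57} (2007), 815--823.

\bibitem{HM} J.-M. Hwang and N. Mok, \emph{Birationality of the tangent map for minimal rational curves}, Asian J. Math. \textbf{8} (2004), 51--63.

\bibitem{Ke} S. Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

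\bibitem{Mu} S. Mukai, \emph{Fano $3$-folds}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 255--263.

\bibitem{Pe} T. Peternell, \emph{Deformations of the tangent bundle of projective manifolds}, Internat. J. Math. \textbf{31} (2020), 2050087; arXiv:1910.07984.

\bibitem{Ra} S. Ramanan, \emph{Holomorphic vector bundles on homogeneous spaces}, Topology \textbf{5} (1966), 159--177.

\bibitem{Um} H. Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. \textbf{69} (1978), 131--138.

\bibitem{Wan} X. Wan, \emph{Rigid and obstructed tangent bundles on Calabi--Yau threefolds}, arXiv:2609.27271.

\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. \textbf{149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
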